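# Completeness and decidability for discrete partial Markov categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete partial Markov categories are a calculus for Bayesian inference, built from copying, discarding, comparing and normalising. We determine which identities of this calculus are true in finite probability when the kernels are unknown, the sets have arbitrary size, and normalisations are nested arbitrarily. Two equations and two cancellation rules, added to the copy-discard-compare axioms, are complete, and validity is decidable. The proof gives unique normal forms for all expressions built from indexed sums, products and quotients of nonnegative tensors. Allowing either hypotheses or complements makes every effective axiomatisation incomplete.

## 1. Introduction

Di Lavore, Román and Sobociński [DRS] propose discrete partial Markov categories as a minimal syntax for probabilistic inference, building on [CJ, F]. They derive Bayes' theorem and several laws of normalisation and updating. This raises two basic questions. Which axioms prove *all* true identities of this syntax? Can one decide whether an identity is true? We answer both.

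### 1.1 The language

A *copy-discard-compare (CDC) category* is a symmetric monoidal category, here strict, with maps $\nu:A\to A\otimes A$, $\varepsilon:A\to I$ and $\mu:A\otimes A\to A$ compatible with $\otimes$. The pair $(\nu,\varepsilon)$ is a commutative comonoid. The map $\mu$ is associative and commutative and satisfies the Frobenius law and $\nu;\mu=\mathrm{id}$. Composition is written from left to right.

A *predicate* is a morphism $q:A\to I$. For $f:A\to B$, put
$$q\cdot f=\nu;(q\otimes f),\qquad |f|=f;\varepsilon,\qquad \mathrm{eq}=\mu;\varepsilon,\qquad f^\flat=(f\otimes \mathrm{id}_B);\mathrm{eq}.$$
Predicates on $A$ form a commutative monoid with unit $1=\varepsilon$. For $g:A\otimes B\to C$, the morphism $f\lhd g:A\to B\otimes C$ runs $f$, runs $g$ on the input and output of $f$, and returns both outputs. A *discrete partial Markov category* is a CDC category in which every $f:A\to B\otimes C$ equals $(f;\pi_1)\lhd c$ for some *conditional* $c$.

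Fix finitely many sorts and generators $g:A\to B$, where $A,B$ are words of sorts. Generators with $B$ nonempty may be marked *total*. *Terms* are built from generators, identities, symmetries, $\nu,\varepsilon,\mu$ by composition, tensor, and a normalisation operator $N$.

A *finite interpretation* assigns finite sets to sorts and substochastic matrices to generators, with stochastic matrices for total generators. Normalisation is
$$(Nf)(y\mid x)=f(y\mid x)\Big(\sum_{y'}f(y'\mid x)\Big)^{-1},\qquad 0^{-1}=0.$$
An identity is *valid* if it holds in every finite interpretation.

For $f:A\to B\otimes C$, let $f':A\otimes B\to C$ run $f$ and compare its first output with the new input. Then $Nf'$ is a conditional of $f$. So the language expresses Bayesian inversion and Pearl's and Jeffrey's updates, nested to any depth. Observed values can be supplied as additional inputs.

### 1.2 Results

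For a predicate $q$, write $\lceil q\rceil=Nq$. In finite interpretations this is the indicator of $q\neq0$. The system $\mathsf{Inf}$ consists of equational logic, the CDC axioms, $|g|=1$ for total generators, and the following.

- **(N1)** $|f|\cdot Nf=f$.
- **(N2)** $\lceil |f|\rceil\cdot Nf=Nf$.
- **(Sep)** If $f^\flat=g^\flat$, then $f=g$.
- **(Can)** If $q$ is a predicate on $A$, and $r,r'$ are predicates on $A\otimes B$ with $(q\otimes1)r=(q\otimes1)r'$, then $(\lceil q\rceil\otimes1)r=(\lceil q\rceil\otimes1)r'$.

Its models are the discrete partial Markov categories that satisfy (Sep) and have supports, and $N$ is uniquely determined in them (Proposition 5.2).

**Theorem A (completeness).** *An identity between terms is valid if and only if it is derivable in $\mathsf{Inf}$.*

Decidability holds for a larger language. Give each generator $g$ a symbol $R_g$, with arguments for its inputs and outputs. *Expressions* are
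$$e::=1\ \mid\ R_g(\bar x)\ \mid\ [x=y]\ \mid\ e\cdot e\ \mid\ \textstyle\sum_x e\ \mid\ e^{-1}.$$
A *weighting* assigns finite sets to sorts and nonnegative real matrices to the symbols. The matrix of a total generator must have no zero row.

**Theorem B (decidability).** *Expressions have computable normal forms, which coincide exactly when the expressions agree in every weighting. In particular, validity of identities between terms is decidable.*

With division as a primitive, equations alone suffice. A *hypergraph category* is a CDC category with units $\eta:I\to A$ for $\mu$, compatible with $\otimes$. Add $\eta$ to the language, and replace $N$ by an operation $q\mapsto q^-$ on predicates, interpreted as the pointwise inverse.

**Theorem C.** *The hypergraph axioms, $|g|=1$ for total generators, and the two equations*
$$|f|\cdot|f|^-\cdot f=f,\qquad q^-\cdot q\cdot q^-=q^-$$
*are sound and complete for finite nonnegative real matrices.*

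Section 6 shows that the axioms of [DRS] alone do not suffice, and that the theorems fail for two natural extensions of the language.

### 1.3 Previous results

The closest completeness theorems fall into three groups.

- **Unknown matrices, without division.** Kissinger [K] proved that finite matrices are complete for hypergraph categories.
- **Unknown relations.** Chandra and Merlin [CM] decided equivalence of conjunctive queries, and Bonchi, Seeber and Sobociński [BSS] gave a complete diagrammatic calculus for them. Chen and Mengel [ChM] characterised when two such queries always have the same number of answers.
- **Concrete probabilistic circuits.** Piedeleu, Torres-Ruiz, Silva and Zanasi [PTSZ] axiomatised Boolean circuits with specified coins and conditioning; see also Bonchi and Cioffo [BC]. There the state spaces and probabilities are fixed.

Lorenz and Tull [LT] and Jacobs, Széles and Stein [JSS] give sound rules for normalisation. The rule (Sep) is the cancellativity of caps from [LT]. Simplification procedures for sums of conditional probabilities appear in causal inference [TK, LHI]. To my knowledge, neither a completeness theorem nor a decision procedure was known for nested normalisation of unknown kernels.

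### 1.4 Method

Regard $S^{-k}$ as a product of "$-k$ copies" of $S$, and replace $-k$ by $p-k$ for a large prime $p$. This gives an expression without nested division. For reduced expressions, it determines the original and has no automorphism of order $p$ (Section 3). Derivatives of the original expression count its substructures modulo $p$, and these counts determine it (Section 4). The last step adapts Lovász's counting argument [Lo], in the modular form of Faben and Jerrum [FJ].

Intermediate expressions need not denote substochastic matrices, so this does not yet prove Theorem A. Section 5 uses a Henkin construction, together with normalisation, to interpret every reduction step using only $\mathsf{Inf}$.

## 2. Nests

All variables are sorted, all maps between them preserve sorts, and $X,Y,Z$ denote finite sets of variables.

### 2.1 Support formulas

A *structure* is a relational structure for the symbols $R_g$, possibly infinite, satisfying $\forall\bar x\,\exists\bar y\,R_g(\bar x,\bar y)$ for each total $g$. The nonzero entries of a weighting form a finite structure.

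A *formula over $X$* is an existentially quantified conjunction of atoms $R_g(\bar x)$, with free variables in $X$. Equality is not allowed. We identify formulas that are equivalent in all structures. The *projection* of a formula to $W\subseteq X$ is obtained by quantifying $X\setminus W$.

Let $\mathrm{Ch}(\theta)$ be the term structure of a formula $\theta$. Its elements are built from the free and quantified variables of $\theta$, using Skolem functions for the totality axioms. Its facts are the atoms of $\theta$ and the instances of the Skolemised axioms. Then $\theta$ implies $\theta'$ exactly when there is a homomorphism $\theta'\to\mathrm{Ch}(\theta)$ fixing $X$.

We use the following theorem of Gogacz and Marcinkowski [GM, Theorem 3]. Take a finite database and finitely many existential or Datalog rules, none of which repeats a variable in its body. If a conjunctive query holds in all finite models of the database and rules, then it holds in all their models.

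The totality axioms have this form once sorts are encoded by unary predicates and auxiliary relations introduce the witnesses one at a time. Free variables can be marked by unary predicates. Hence **implication between formulas can be tested on finite structures**. It is decidable, since both it and its negation are recursively enumerable. Without total generators, $\mathrm{Ch}(\theta)$ is finite and [GM] is not needed.

**Lemma 2.1.** *Each formula $\psi$ over $X$ determines a graph $G(\psi)$ on $X$, compatibly with renaming, such that:*

1. *The variables of any atom implied by $\psi$ are pairwise adjacent.*
2. *If $\psi$ is a conjunction of formulas none of which mentions both $u$ and $v$, then $u,v$ are not adjacent.*
3. *If no edge joins the disjoint sets $V_1,V_2\subseteq X$, then $\psi\equiv(\exists V_2\,\psi)\wedge(\exists V_1\,\psi)$.*

*Proof.* In a presentation $\theta$ of $\psi$, join two free variables if they are linked by a chain of one or more atoms in which consecutive atoms share a quantified variable. Choose $\theta$ with the fewest atoms. We claim that its graph is contained in that of any other presentation $\theta'$.

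Take homomorphisms $h:\theta\to\mathrm{Ch}(\theta')$ and $h':\theta'\to\mathrm{Ch}(\theta)$, and extend them to terms. Deleting from $\theta$ the atoms outside $h'h(\theta)$ leaves an equivalent formula. By minimality, $h'h$ permutes the atoms of $\theta$. It therefore permutes the quantified variables occurring in them.

So $h$ sends none of these variables to a free variable or a compound term. Every Skolem fact contains a compound term, so $h$ sends atoms to atoms of $\theta'$, and chains to chains. This proves the claim.

Let $G(\psi)$ be this least graph. Part 2 is immediate. An implied atom is an atom of $\theta$, which gives part 1. For part 3, group the atoms of $\theta$ by chains. No group mentions both $V_1$ and $V_2$. ∎

### 2.2 Definition and operations

A *nest over $X$* is, recursively, an expression
$$S=\sum_Y\,[\psi]\,M\prod_{i=1}^m S_i^{-k_i}$$
with the following data.

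- The *root* $Y$ is a set of variables disjoint from $X$, and $\psi$ is a formula over $X\cup Y$.
- $M$ is a monomial, with integer exponents, in atoms implied by $\psi$.
- The *children* $S_i$ are pure nests over $X\cup Y$, with nonempty roots and support $\psi$. Their *exponents* $k_i$ are positive integers.

Here the *support* of $S$ is $\exists Y\psi$, and $S$ is *pure* if every atom of $M$ contains a variable of $Y$. A nest is *flat* if it has no children. Its *subnests* are itself and its descendants. Its *bound variables* are those in the roots of its subnests; variables quantified inside formulas do not count. Nests are identified up to renaming bound variables, reordering children, and equivalence of formulas.

In a weighting, the value $\llbracket S\rrbracket$ is obtained by summing over the assignments satisfying $\psi$. By induction, it is nonzero exactly on the support.

The following operations have the expected values.

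- **Substitution** of free variables, including adding unused ones.
- **Restriction** $S|\theta$: conjoin $\theta$ to the formula of every subnest.
- **Sum** $\sum_ZS$, for $Z\subseteq X$: move $Z$ into the root.
- **Product** $A\cdot B$: take the disjoint union of the roots, conjoin the root formulas, and multiply the monomials. Keep all children, restricting those of each factor by the root formula of the other.
- **Negative power** $S^{-k}$. If the root is empty, use $[\psi]M^{-k}\prod_iS_i^{kk_i}$, where positive powers are repeated products. Otherwise write $S=M_0S^\circ$, with $M_0$ a monomial over $X$ and $S^\circ$ pure. Use the nest with empty root, formula $\exists Y\psi$, monomial $M_0^{-k}$, and the single child $S^\circ$ with exponent $k$.

**Lemma 2.2.** *Every expression over $X$ can be effectively written as $[E]\,S$, where $[E]$ asserts the equalities of an equivalence relation $E$ on $X$, and $S$ is a nest over $X/E$.*

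*Proof.* The expressions $1$ and $[x=y]$ use the nest $[\top]$, and an atom $R$ uses $[R]R$. For a product, join the equivalence relations, substitute, and multiply. For an inverse, invert the nest. For $\sum_x$, delete $x$ from its class if that class has another member; otherwise use $\sum_xS$. ∎

### 2.3 Reduction

The following rules apply at any subnest $T$. In each rule, $A$ and $B$ have the same support.

- **Split.** Suppose a child of $T$ is $A\cdot B$, where $A,B$ are pure and each has a bound variable. Replace $T=\sum_Y(T_0\cdot(AB)^{-k})$ by $\sum_Y(T_0\cdot A^{-k}\cdot B^{-k})$. Here $Y$ is the root of $T$.
- **Merge.** Replace two equal children by one, adding their exponents.
- **Absorb.** Suppose $T=\sum_Z(B\cdot A\cdot A^{-k})$, where $A$ is pure with nonempty root. Replace it by $\sum_Z(B\cdot A^{1-k})$, omitting $A^0$.

We apply Absorb only when Split applies nowhere. Then $Z\ne\emptyset$ if $T$ is a proper subnest, since otherwise $T$ would split. So the rules produce nests. They clearly preserve supports and values. A nest is *reduced* if none of the three patterns occurs in it.

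**Lemma 2.3.** *Every nest can be effectively rewritten to a reduced nest.*

*Proof.* Consider the multiset of depths of the bound variables. Merge and Absorb delete variables. If one factor in Split has empty root, its variables are replaced by finitely many variables of depth smaller by two. These steps decrease the multiset in the well-founded multiset order.

Any other Split preserves the multiset and increases the number of subnests. That number is at most one more than the number of bound variables. So rewriting terminates.

A factorisation $A\cdot B$ with equal supports and $A$ pure is determined by a partition of the root variables and children. Indeed, the formulas of each factor are recovered by quantifying the root of the other. So the patterns can be found by finite search. ∎

## 3. Unfolding modulo a prime

Fix a prime $p$. If all exponents $k_i$ in all subnests of $S$ are at most $p$, define the flat nest
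$$U(S)=\sum_Y\Big([\psi]\,M\cdot\prod_iU(S_i)^{p-k_i}\Big).$$
The operation $U$ preserves supports, purity, sums and products. The bound variables of $U(S)$ consist of $Y$ and, for each $i$, $p-k_i$ disjoint sets, which we call the *copies* of $S_i$. The *graph* of $U(S)$ is the graph of its formula.

An *isomorphism* of flat nests over $X$ is a bijection of bound variables preserving the formula and the monomial. Exchanging two copies of the same child is an automorphism of $U(S)$.

We will repeatedly use the following observation.

> **(R)** Let $H=H_1\cdot H_2$ be a product of flat nests with equal supports, with $H_1$ pure. Then $H_1$ is determined by $H$ and the set of bound variables of $H_1$. Its formula is a projection of that of $H$, and its monomial consists of the atoms meeting that set.

In particular, each copy of $S_i$ determines $U(S_i)$ over $X\cup Y$. Also, $\psi$ is the projection of the formula of $U(S)$ to $X\cup Y$, and $M$ is the part of its monomial on $X\cup Y$.

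For the rest of this section, assume $p>2L$, where $L\geq1$ bounds the root sizes and the exponents $k_i$ in all subnests of the nests considered.

**Lemma 3.1.** *Divide the root variables and children of $S$ into two classes. Let $V_1,V_2$ be the corresponding sets of bound variables of $U(S)$. If no edge joins $V_1$ to $V_2$, then $S=A\cdot B$ along this division, with equal supports and $A$ pure. If $S$ is pure, so is $B$.*

*Proof.* Put $Y_j=Y\cap V_j$. The formula $\Psi$ of $U(S)$ is $(\exists V_2\Psi)\wedge(\exists V_1\Psi)$. Let $\chi$ be the formula at the root, or at a subnest of a child in the first class. By (R), it is a projection of $\Psi$ that retains only $Y_2$ from $V_2$. Hence
$$\chi\equiv(\exists Y_2\,\chi)\wedge(\exists Y_1\,\psi).$$

By purity and Lemma 2.1(1), no monomial inside a child of the first class mentions $Y_2$. Likewise, no atom of $M$ meets both $Y_1$ and $Y_2$.

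Form $A$ from the first class, replacing each $\chi$ by $\exists Y_2\chi$ and keeping the atoms of $M$ that meet $Y_1$. Form $B$ symmetrically, giving it all remaining atoms of $M$. The displayed equivalence and its symmetric version give $A\cdot B=S$. ∎

**Lemma 3.2.** *If $S$ is reduced, the copies of its children are the connected components of the graph of $U(S)$ with $X\cup Y$ removed.*

*Proof.* Use induction on $S$. By Lemma 2.1(2), no edge joins different copies.

Suppose a copy of $S_i$ is disconnected. Apply Lemma 2.1(3), project to that copy together with $X\cup Y$, and apply Lemma 2.1(2). This shows that the bound variables of $U(S_i)$ are disconnected in its own graph.

Let $V_1$ be one of their components containing a root variable of $S_i$. By induction, the copies of the children of $S_i$ are connected. Copies of the same child have the same neighbours in the root. So $V_1$ contains all or none of the copies of each child. Lemma 3.1 now shows that Split applies to $S_i$, a contradiction. ∎

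**Proposition 3.3.** *Let $S,S'$ be reduced nests over $X$. If $U(S)\cong U(S')$, then $S=S'$. Moreover, $U(S)$ has no automorphism of order $p$.*

*Proof.* Use induction on the number of bound variables of $U(S)$. Identify the two unfoldings along an arbitrary isomorphism. We first show that the roots $Y,Y'$ coincide.

Call a copy for $S$ *bad* if it meets $Y'$, and a copy for $S'$ *bad* if it meets $Y$. If $Y\ne Y'$, there is a bad copy. Choose one, $C$, of greatest size. By symmetry, assume it is a copy of a child of $S'$.

That child has more than $L\ge|Y|$ copies, so one of them, $C^*$, avoids $Y$. By Lemma 3.2, $C^*$ lies in a copy $C^{**}$ of some child $S_i$ of $S$.

If $C^{**}\ne C^*$, then the connected set $C^{**}$ contains an outside neighbour of $C^*$. This neighbour is in $Y'$. Then $C^{**}$ is bad and larger than $C$, which is impossible. So $C^*$ is a copy of $S_i$, and all its outside neighbours lie in $X\cup Y$.

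Put $Z=Y\setminus C$. The automorphism exchanging $C$ and $C^*$ shows that they have the same outside neighbours. These therefore lie in $X\cup Z$. Thus $C$ and $C^*$ are components of the graph with $X\cup Z$ removed.

A copy for $S$ lies in $C$ if it has a neighbour in $Y\cap C$, and is disjoint from $C$ otherwise. Hence $C$ contains all or none of the copies of each child of $S$. It contains no copy of $S_i$.

Regard $Z$ as free, and apply Lemma 3.1 with $V_1=C$. The second factor has empty root. Separating from it the child $A$ corresponding to $S_i$ gives
$$S=\sum_Z\big(B\cdot P\cdot A^{-k_i}\big).$$
Here $B,P,A$ have equal supports, and $P,A$ are pure with nonempty roots. The bound variables of $U(P)$ and $U(A)$ are $C$ and $C^*$. The exchange fixes $X\cup Z$, so (R) gives $U(P)\cong U(A)$.

Both $P$ and $A$ are reduced:

- The three patterns persist under restriction, so a pattern in $A$ gives one in $S_i$.
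- The children of $P$ are children of $S$. An Absorb pattern at the root of $P$ gives one at the root of $S$, by including $B\cdot A^{-k_i}$ in its remaining factor.

By induction, $P=A$. So Absorb applies to $S$, a contradiction. Hence $Y=Y'$.

Now $S$ and $S'$ have the same root formula and monomial. By Lemma 3.2 they have the same copies. By (R) and induction, children sharing a copy are equal. The children of each nest are distinct, so this matches them bijectively. Comparing numbers of copies matches their exponents. Thus $S=S'$.

Finally, let $\alpha$ be an automorphism with $\alpha^p=\mathrm{id}$. We have shown that it preserves $Y$. Since $|Y|<p$, it fixes $Y$ pointwise. By the preceding paragraph, it permutes the copies of each child. There are fewer than $p$ of these, so it preserves each one. By induction it is the identity on each. ∎

## 4. Uniqueness of normal forms

A *weighting with masses* also assigns a positive real $\rho(d)$ to every element $d$. In evaluating a nest, each summed variable taking the value $d$ contributes a factor $\rho(d)$.

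If two nests agree in all weightings, they agree in all weightings with masses. Indeed, nests contain no equality, so integer masses can be simulated by duplicating elements. For a fixed weighting, the values are rational functions of the masses, defined on the positive orthant. Such functions are determined by their values at positive integers.

The *face* of a nest over $W$ is the pair consisting of its support and the part of its root monomial involving only variables in $W$. Since children are pure, $T$ and $U(T)$ have the same face.

**Lemma 4.1.** *Nests over $W$ that agree in all weightings with masses have the same face.*

*Proof.* Their supports agree on finite structures, so they are equivalent.

Take as elements the variables in $W$, each of mass $\delta$, and one new element of mass $1$ in each sort. Give atoms on $W$ arbitrary positive weights, and all other atoms weight $1$. As $\delta\to0$, only the assignment to the new elements survives in each sum. By induction, every pure nest tends to $1$ under every assignment. So a nest over $W$, evaluated at the identity assignment, tends to the monomial of its face. This determines that monomial. ∎

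Let $\bar v=(v_1,\dots,v_r)$ be fresh variables, and let $\bar u$ be a tuple of distinct bound variables of a flat nest $H$. Write $H[\bar u:=\bar v]$ for the nest obtained by making $\bar u$ free and renaming it $\bar v$. For a face $\Phi$ over $X\cup\bar v$, let $\#(\Phi,H)$ count the tuples $\bar u$ for which this nest has face $\Phi$.

**Proposition 4.2.** *Suppose $S,S'$ agree in all weightings, and $p$ is at least all their exponents. Then, for every face $\Phi$,*
$$\#(\Phi,U(S))\equiv\#(\Phi,U(S'))\pmod p.$$

*Proof.* Define a formal derivative $\partial_vS$. It is a finite list of pairs $(c,T)$, where $c\in\mathbb Z[n]$ and $T$ is a nest over $X\cup\{v\}$. It consists of:

- $(1,S[y:=v])$ for each root variable $y$ of the sort of $v$, where $y$ is made free;
- $\big((n-k_i)c,\ \sum_Y(T\cdot S^{(i)})\big)$ for each $i$ and each $(c,T)$ in $\partial_vS_i$.

Here $S^{(i)}$ is $S$ with its root made free and $k_i$ increased by one. Iterate, multiplying coefficients, to obtain $\partial_{\bar v}S$. This list has two interpretations.

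*At $n=0$*, the product and power rules give
$$\frac{\partial^r\llbracket S\rrbracket(x)}{\partial\rho(d_1)\cdots\partial\rho(d_r)}
=\sum_{(c,T)\in\partial_{\bar v}S}c(0)\,\llbracket T\rrbracket(x,\bar d).\tag{1}$$

*At $n=p$*, the nests $U(T)$, taken with multiplicities $c(p)$, list the nests $U(S)[\bar u:=\bar v]$. For one variable, this follows by induction on $S$: either $u$ is in the root, or it is in one of the $p-k_i$ copies of some $S_i$, leaving $p-k_i-1$ copies untouched. An exponent can exceed $p$ only when $c(p)=0$, and we omit those terms. Iterating gives the claim for tuples. Consequently
$$\#(\Phi,U(S))=c_{S,\Phi}(p),\qquad\text{where}\quad c_{S,\Phi}=\sum_{\substack{(c,T)\in\partial_{\bar v}S\\ T\text{ has face }\Phi}}c.\tag{2}$$

Consider weightings with masses together with an assignment to $X\cup\bar v$. Up to isomorphism, they form a monoid under Cartesian product, with weights and masses multiplied. Each $\llbracket T\rrbracket$ is a homomorphism from this monoid to $(\mathbb R,\cdot)$. By Dedekind's lemma, distinct such homomorphisms are linearly independent.

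The left sides of (1) agree for $S$ and $S'$. So each function $\llbracket T\rrbracket$ has the same total coefficient on the two right sides. By Lemma 4.1, we may group these functions by face, obtaining $c_{S,\Phi}(0)=c_{S',\Phi}(0)$. Since $c(p)\equiv c(0)\pmod p$ for every $c\in\mathbb Z[n]$, the result follows from (2). ∎

**Theorem 4.3.** *Reduced nests that agree in all weightings are equal.*

*Proof.* Choose a prime $p>2L$ for the two nests $S,S'$. Assume $U(S)$ has at least as many bound variables as $U(S')$. Make all bound variables of $U(S)$ free, and let $\Phi$ be the resulting face. It records the whole formula and monomial.

Thus $\#(\Phi,U(S))$ is the order of the automorphism group of $U(S)$. By Proposition 3.3 and Cauchy's theorem, it is not divisible by $p$. By Proposition 4.2, some tuple in $U(S')$ has face $\Phi$. That tuple must exhaust the bound variables of $U(S')$, so $U(S)\cong U(S')$. Proposition 3.3 gives $S=S'$. ∎

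**Proof of Theorem B.** By Lemmas 2.2 and 2.3, compute $[E]S$ with $S$ reduced. The weighting with two elements per sort and all weights $1$ determines $E$, since every nest is positive there. Theorem 4.3 then determines $S$. Equality of nests is decidable, because equivalence of formulas is.

Translate each term $t$ into an expression $e_t(x,y)$, where $x,y$ are its input and output tuples. Structural maps become products of equalities, and tensors become products. Put
$$e_{s;t}(x,z)=\sum_y e_s(x,y)e_t(y,z),\qquad e_{Nt}(x,y)=e_t(x,y)\Big(\sum_{y'}e_t(x,y')\Big)^{-1}.$$
A generator $g$ becomes $R_g(x,y)$, multiplied by $(\sum_{y'}R_g(x,y'))^{-1}$ if $g$ is total.

Then $s=t$ is valid exactly when $e_s,e_t$ agree in all weightings. One direction is immediate. For the other, fix the sets and the pattern of nonzero weights. Both expressions are rational functions of those weights. They agree when the weights are small enough to be substochastic, so they agree for all positive weights. ∎

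## 5. Completeness

### 5.1 Supports

Let $\mathrm{Pred}(X)$ be the monoid of predicates on the tensor product of the sorts in $X$. Substitution of variables is precomposition with copies, discards and symmetries. It is a monoid homomorphism. Write $f(y\mid x)$ for $f^\flat(x,y)$.

The CDC axioms give the following identities.

- **(F1)** $\mathrm{eq}(x,x)=1$ and $\mathrm{eq}(x,y)\,q(x,z)=\mathrm{eq}(x,y)\,q(y,z)$.
- **(F2)** $(q\cdot f)(y\mid x)=q(x)f(y\mid x)$, $\ |q\cdot f|=q|f|$, and $(f\lhd g)(y,z\mid x)=f(y\mid x)\,g(z\mid x,y)$.
- **(F3)** For $f'$ as in Section 1.1, $f'(z\mid x,y)=f(y,z\mid x)$ and $|f'|(x,y)=(f;\pi_1)(y\mid x)$.

Here (F1) expresses the special and Frobenius laws. The last identity in (F2) follows from (F1), and the rest follow from the definitions. Also, $(-)^\flat$ commutes with substitution of inputs, sends tensors to products, and sends structural maps to products of equalities.

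By (Sep),
$$q(x)f(y\mid x)=r(x)g(y\mid x)\quad\Longrightarrow\quad q|f|=r|g|.\tag{3}$$

**Lemma 5.1.** *In a model of $\mathsf{Inf}$, the operation $\lceil-\rceil$ fixes idempotents and commutes with products and substitution. Moreover,*
$$q=\lceil q\rceil r\ \text{ and }\ r=\lceil r\rceil q\quad\Longrightarrow\quad q=r.\tag{4}$$

*Proof.* By the axioms, $e=\lceil q\rceil$ is idempotent, satisfies $eq=q$, and satisfies $qr=qr'\Rightarrow er=er'$. These properties determine $e$: if $e'$ also has them, then $qe'=q$ gives $ee'=e$, and symmetrically $ee'=e'$. The claims about idempotents and products follow by checking these properties.

For a substitution $\sigma:X\to X'$, assume the two sets are disjoint and put $d=\prod_{x\in X}\mathrm{eq}(x,\sigma x)$. If $q[\sigma]r=q[\sigma]r'$, then $qdr=qdr'$ by (F1). Apply (Can), then substitute $\sigma x$ for $x$. This gives $\lceil q\rceil[\sigma]r=\lceil q\rceil[\sigma]r'$. So $\lceil q\rceil[\sigma]$ has the properties that determine $\lceil q[\sigma]\rceil$.

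For (4), compute $q=\lceil q\rceil\lceil r\rceil q=\lceil r\rceil q=r$. ∎

Say that a CDC category *has supports* if every predicate $q$ has an idempotent $\lceil q\rceil$ satisfying $\lceil q\rceil q=q$ and (Can).

**Proposition 5.2.** *A CDC category admits an operator $N$ satisfying (N1), (N2), (Sep) and (Can) exactly when it is a discrete partial Markov category that satisfies (Sep) and has supports. The operator is unique.*

*Proof.* Given $N$, (F2), (F3) and (N1) show that $((f;\pi_1)\lhd Nf')^\flat=f^\flat$. So conditionals exist by (Sep).

Conversely, a conditional over the unit object gives $h$ with $|f|\cdot h=f$. Put $Nf=\lceil|f|\rceil\cdot h$. By (Can), this agrees with the given supports on predicates, and (N1) and (N2) follow.

Supports are unique, as shown above. Then (N1), (Can) and (N2) determine $(Nf)^\flat$, and (Sep) determines $Nf$. ∎

### 5.2 A generic model

Now work in the countable category of terms modulo $\mathsf{Inf}$. We represent its morphisms by matrices whose entries can be multiplied and divided.

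**Lemma 5.3.** *Let $q_0\ne q_1$ in $\mathrm{Pred}(X_0)$. There are a sorted set $D$, an abelian group with zero $K=\Gamma\sqcup\{0\}$, and monoid homomorphisms $q\mapsto\hat q$ from $\mathrm{Pred}(X)$ to functions $D^X\to K$, commuting with substitution, such that:*

1. *$\widehat{\mathrm{eq}}$ is the indicator of equality, and $\widehat{\lceil q\rceil}$ is the indicator of $\hat q\neq0$.*
2. *$\widehat{|f|}(a)=0$ exactly when the row $\hat f(\cdot\mid a)$ is zero.*
3. *If $\lambda\hat f(\cdot\mid a)=\lambda'\hat g(\cdot\mid a')$, then $\lambda\widehat{|f|}(a)=\lambda'\widehat{|g|}(a')$.*
4. *$\hat q_0\neq\hat q_1$.*

*Proof.* By (4) and symmetry, assume $q_0\ne\lceil q_0\rceil q_1$. We construct finite sets of *names* $X_0\subseteq X_1\subseteq\cdots$ and idempotents $e_n\in\mathrm{Pred}(X_n)$, starting with $e_0=\lceil q_0\rceil$.

A morphism $f$ and an input tuple $a$ from $X_n$ are *eligible* if $e_n\lceil|f|(a)\rceil=e_n$. At stage $n$, choose an eligible pair, add a fresh output tuple $b$, and put
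$$e_{n+1}=e_n\lceil f(b\mid a)\rceil.$$
Eligibility persists. By countability, we can arrange that every pair that becomes eligible is chosen infinitely often.

Each step is *conservative*: for $q,r\in\mathrm{Pred}(X_n)$,
$$e_{n+1}q=e_{n+1}r\quad\Longrightarrow\quad e_nq=e_nr.$$
To see this, multiply by $f(b\mid a)$ and apply (3). We obtain $e_nq\,|f|(a)=e_nr\,|f|(a)$. Now apply (Can) and eligibility.

For predicates in names, write $q\sim r$ if $e_nq=e_nr$ for some $n$. Call $q$ *live* if $\lceil q\rceil\sim1$. By Lemma 5.1, liveness respects $\sim$, and a product is live exactly when both factors are. By (Can), the live classes form a cancellative monoid. Let $\Gamma$ be its group of fractions. Send live predicates to their classes in $\Gamma$, and all others to $0$.

Let $D$ be the names modulo the relation $\mathrm{eq}(a,a')\sim1$. By (F1), this is an equivalence relation respected by all predicates. This defines $\hat q$.

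Part 1 follows because $\mathrm{eq}$ and $\lceil q\rceil$ are idempotent. Part 4 follows because $q_0$ is live and, by conservativity, $q_0\not\sim q_1$. For part 2, (N1) shows that the row is zero if $\widehat{|f|}(a)=0$. Otherwise the construction supplies $b$ with $f(b\mid a)$ live.

For part 3, the case where both sides vanish follows from part 2. Otherwise $|f|(a)$ and $|g|(a')$ are live. Clearing denominators, represent $\lambda,\lambda'$ by live predicates $q,q'$. With a fresh tuple $z$, put
$$u=q\,f(z\mid a),\qquad u'=q'\,g(z\mid a').$$

Choose a stage $m$ that treats $(f,a)$, late enough to contain the names in $q,q',a,a'$ and to satisfy $e_m\lceil q\rceil=e_m$. At its fresh tuple $b$, the hypothesis gives $u(b)\sim u'(b)$. Conservativity gives $e_{m+1}u(b)=e_{m+1}u'(b)$. Renaming $b$ to $z$, we obtain
$$e_mu=e_m\lceil u\rceil u'.$$
The symmetric equation holds at a stage treating $(g,a')$. By (4), $e_lu=e_lu'$ for large $l$. Now (3) gives $q|f|(a)\sim q'|g|(a')$. ∎

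### 5.3 Partial summation

Fix such a model. Call $w:D^{X\cup Y}\to K$ *summable over $Y$* if
$$w(x,y)=\lambda(x)\hat f(y\mid x)$$
for some morphism $f$ and some arbitrary function $\lambda:D^X\to K$. Define $\sum_Yw=\lambda\widehat{|f|}$. By Lemma 5.3(3), this is well defined, and proportional rows have proportional sums.

**Lemma 5.4.**

1. *Summability and sums are compatible with substitution in the parameters $X$, and with multiplication by functions of them. Every function is summable over $\emptyset$. The function $\lambda(x)[y=x_i]$ is summable over $y$, with sum $\lambda$.*
2. *A sum vanishes exactly when its row vanishes.*
3. *A function $w$ is summable over $Y\cup Z$ if and only if it is summable over $Z$ and $\sum_Zw$ is summable over $Y$. The resulting sums agree.*

*Suppose further that $u(x,y)$ and $w(x,z)$ are functions such that $w(x,\cdot)=0$ whenever $u(x,\cdot)=0$.*

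4. *If $uw$ is summable over $Y\cup Z$, then $w$ is summable over $Z$.*
5. *If $u$ is summable over $Y$, and $[u\neq0]\,w$ is summable over $Z$ with parameters $X\cup Y$, then $w$ is summable over $Z$ with parameters $X$.*

*Proof.* Part 1 follows from the definition, using discards and projections. Part 2 is Lemma 5.3(2).

The forward direction of part 3 is (F3). Conversely, suppose $w=\lambda(x,y)\hat g(z\mid x,y)$ and $\sum_Zw=\lambda'(x)\hat f(y\mid x)$. By (N1) and (F2),
$$w=\Big(\sum_Zw\Big)\widehat{Ng}=\lambda'(x)\,\widehat{f\lhd Ng}\,(y,z\mid x).$$

For part 4, the function $h(x,z)=\sum_Yuw$ is summable over $Z$ by part 3. If $w(x,z_0)\ne0$, then $h(x,z_0)\ne0$. Proportionality of rows gives
$$w(x,z)=\frac{w(x,z_0)}{h(x,z_0)}\,h(x,z).$$
So $w=\lambda(x)h$ for some $\lambda$, where we take $\lambda(x)=0$ on zero rows of $w$.

For part 5, put $h(x,y)=\sum_Z[u\ne0]w$. Then $uh^{-1}w$ is summable over $Z$, with sum $u(x,y)[w(x,\cdot)\ne0]$. This is summable over $Y$. Apply part 3, and then part 4 with $uh^{-1}$ in place of $u$. ∎

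### 5.4 Reduction in the generic model

Interpret $R_g$ by $\hat g$. By Lemma 5.3(2), the nonzero entries form a structure, in which we interpret formulas.

An expression is *defined* if, recursively, all its summands are summable. A nest is *defined* if its children are defined and its *summand* $[\psi]M\prod_i\llbracket S_i\rrbracket^{-k_i}$ is summable over its root. By Lemma 5.4(2), a defined nest is nonzero exactly on its support.

**Lemma 5.5.**

1. *Substitutions, restrictions, products and negative powers of defined nests are defined, with the expected values.*
2. *The nest $\sum_ZS$ is defined exactly when $S$ is defined and its value is summable over $Z$. Its value is that sum.*
3. *If $A,B$ have the same support and $A\cdot B$ is defined, then $A$ and $B$ are defined.*

*Proof.* Substitution and restriction follow by induction from Lemma 5.4(1). Products and part 2 then follow from Lemma 5.4(1,3). Negative powers follow from their definition, using products and Lemma 5.4(1).

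For part 3, let $Y_A,Y_B$ be the roots, and let $\psi_B$ be the root formula of $B$. Sum the summand of $A\cdot B$ over $Y_A$. The result $u$ is summable over $Y_B$. Since the supports agree, it is nonzero exactly on $\psi_B$.

We show, from the leaves upwards, that every proper subnest $T$ of $A$ is defined. Suppose its children are defined, and let $w$ be its summand. The restriction $T|\psi_B$ is a subnest of $A\cdot B$, so $[u\ne0]w$ is summable. Also, $w$ vanishes outside the support of $B$. Lemma 5.4(5) shows that $w$ is summable.

Thus the children of $A$, and similarly those of $B$, are defined. The summand of $A\cdot B$ is the product of the summands of $A$ and $B$. Both are summable by Lemma 5.4(4). ∎

**Proposition 5.6.** *If an expression is defined, then its normal form is defined and has the same value.*

*Proof.* First follow the construction in Lemma 2.2, using Lemma 5.5(1). Only the step for $\sum_x$ needs comment. If $x$ is equated with another variable, use the last clause of Lemma 5.4(1). Otherwise, the value of $S$ is a substitution instance of the summable function $[E]S$, so Lemma 5.5(2) applies.

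Now consider the reduction rules at a defined subnest.

- Merge does not change the summand.
- In Split, $A$ and $B$ are defined by Lemma 5.5(3). So $T_0A^{-k}B^{-k}$ is defined and has the same value as $T_0(AB)^{-k}$. Apply Lemma 5.5(2).
- In Absorb, $B\cdot A\cdot A^{-k}$ is defined by Lemma 5.5(2). So $A$ and $B$ are defined by Lemma 5.5(3). Then $B\cdot A^{1-k}$ is defined with the same value. Apply Lemma 5.5(2) again.

In each case, the summands of all ancestors are unchanged. ∎

**Proof of Theorem A.** Soundness is immediate from the matrix semantics.

Suppose $s=t$ is not derivable. By (Sep), $s^\flat\ne t^\flat$ in the category of terms. Lemma 5.3 gives a model with $\hat s\neq\hat t$.

For every term $r$, the expression $e_r$ is defined in this model and has value $\hat r$. This follows by induction on $r$:

- Structural maps and tensors use Lemma 5.3(1) and Lemma 5.4(1).
- Total generators use $|g|=1$, and other generators are immediate.
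- For a composite $f;g$, (F2) and (F3) show that $\hat f(y\mid x)\hat g(z\mid y)$ is summable over $y$, with sum $\widehat{f;g}(z\mid x)$.
- For normalisation, $\sum_y\hat f=\widehat{|f|}$. The equation $\widehat{Nf}=\hat f\cdot\widehat{|f|}^{-1}$ follows from (N1) where $\widehat{|f|}\ne0$, and from (N2) elsewhere.

If $s=t$ were valid, then $e_s$ and $e_t$ would have the same normal form, by Theorem B. Proposition 5.6 would give $\hat s=\hat t$, a contradiction. ∎

**Proof of Theorem C.** Soundness is again immediate. In the category of terms modulo the stated equations, put $Nf=|f|^-\cdot f$. The two equations give (N1) and (N2). Multiplication by $q^-$ gives (Can). The rule (Sep) holds because the cup $\eta;\nu$ recovers $f$ from $f^\flat$.

Sections 5.1–5.4 therefore apply to this countable category. Extend the translation by $e_\eta=1$ and $e_{q^-}=e_q^{-1}$. In the generic model, $\hat\eta=1$ because $\eta^\flat=1$. The equations $qq^-q=q$ and $q^-qq^-=q^-$ force $\widehat{q^-}=\hat q^{-1}$. The proof of Theorem A now applies unchanged. ∎

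## 6. Limits of the theorems

**The axioms of [DRS] alone are insufficient.** Substochastic kernels on standard Borel spaces form a discrete partial Markov category [DRS]. No choice of an operator $N$ on this category satisfies the valid identity
$$f=(f;\pi_1)\lhd Nf'.$$
Indeed, take $f_i=\ell\otimes\delta_i$ for $i=0,1$, where $\ell$ is uniform on $[0,1]$. These distinct states have the same first marginal, and $f_0'=f_1'=0$.

The rule (Can) also cannot be omitted from $\mathsf{Inf}$. Take the one-object category with scalars $\{1,a,0\}$ and $a^2=0$, and put $N1=Na=1$ and $N0=0$. It satisfies the other axioms but refutes the valid identity $N(q\cdot q)=Nq$.

**Proposition 6.1.**

1. *Valid implications between finitely many identities are not recursively enumerable.*
2. *If complementation $q\mapsto1-q$ is added to the language, valid identities are not recursively enumerable.*
3. *Validity in the original language is NP-hard.*

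*Proof.* Conditional independence for marginals of an unknown joint state $P$ is an identity of our language:
$$P(a,b,c)P(c)=P(a,c)P(b,c).$$
Implication between conditional independence statements about finite-valued random variables is undecidable [Li, KY]. Failure of an implication is recursively enumerable: try all set sizes, using decidability of real closed fields. This proves part 1.

For part 2, take generators $u:I\to A$ and $r:A\otimes A\to I$. Translate first-order formulas about a binary relation into predicates. Atoms become $\lceil r\rceil$ or $\mathrm{eq}$, conjunction becomes product, and negation becomes complement. An existential quantifier becomes $q\mapsto\lceil(\mathrm{id}\otimes u);q\rceil$.

The value of a translated sentence is its truth value in the finite structure on the support of $u$. By Trakhtenbrot's theorem [T], the sentences true in all finite structures are not recursively enumerable.

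Without negation, the same translation encodes equivalence of Boolean conjunctive queries over graphs, which is NP-hard [CM]. This proves part 3. ∎

The exact complexity of validity is not determined here. Neither is whether (Sep) and (Can) can be replaced by finitely many equations in the language of $N$, or which axioms are complete for Borel kernels.
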